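\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta_f}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Sharp curvature gap theorems for steady Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete non Ricci flat gradient steady Ricci soliton with $r|Rm|\to0$ satisfies $C^{-1}e^{-r}\le |Rm|\le Ce^{-r}$. Nothing is assumed about the potential function $f$. It is enough that $r|Rm|$ be bounded and that $rS$ tend to zero along one sequence of distance spheres, where $S$ is the scalar curvature. When $f$ is bounded above, we replace the constant $\frac15$ in a gap theorem of Chan by the optimal constant $\sqrt{(n-1)/(2n-4)}$. When it is not, no positive constant works in any dimension $n\ge4$.
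\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M^n,g)$ with a smooth function $f$ is a gradient steady Ricci soliton if
\[
\Ric+\na^2f=0 .
\]
Such metrics move by diffeomorphisms under the Ricci flow and serve as models for its singularities \cite{Ham}. If $g$ is complete and not Ricci flat, it can be scaled so that the scalar curvature $S$ satisfies
\begin{equation}\label{norm}
S+|\na f|^2=1 .
\end{equation}
All statements below refer to this scaling. We write $r$ for the distance from a fixed point $p_0$.

The curvature of the cigar soliton decays like $e^{-r}$, and that of the Bryant soliton like $r^{-1}$. Munteanu-Sung-Wang \cite{MSW} found a gap between these rates: if $f$ is bounded above and $r|Rm|\to0$, then $|Rm|\le C(1+r)^{3(n+1)}e^{-r}$. Chan sharpened their result as follows.

\begin{thm}\cite{Chan}\label{chan}
Let $(M^n,g,f)$ be a complete non Ricci flat gradient steady Ricci soliton. If $f$ is bounded above and $\limsup_{r\to\infty}r|Rm|<\frac15$, then $|Rm|\le Ce^{-r}$.
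\end{thm}

It is natural to ask whether the hypothesis on $f$ is needed, and what the best constant is. We answer both questions. Our main result has no hypothesis on $f$ and none on the sign of the curvature.

\begin{thm}\label{main}
Let $(M^n,g,f)$, $n\ge2$, be a complete non Ricci flat gradient steady Ricci soliton. Suppose that for some constant $\Lambda$
\begin{equation}\label{lin}
r|Rm|\le\Lambda\quad\text{on }M,
\end{equation}
and that
\begin{equation}\label{small}
\liminf_{\ell\to\infty}\ \ell\max_{\{r=\ell\}}S=0 .
\end{equation}
Then $f\to-\infty$ at infinity, and for some $C>0$
\begin{equation}\label{exp}
C^{-1}e^{-r}\le|Rm|\le Ce^{-r}\quad\text{on }M .
\end{equation}
\end{thm}

In dimension four, $S\to0$ implies $|Rm|\le cS$ by \cite[Theorem 3]{Chan}. We therefore obtain the following.

\begin{cor}
A complete non Ricci flat gradient steady Ricci soliton satisfies \eqref{exp} if $r|Rm|\to0$ at infinity. In dimension four it suffices that $rS\to0$.
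\end{cor}

The next result gives the best constant in Theorem \ref{chan}.

\begin{thm}\label{sharp}
Let $(M^n,g,f)$, $n\ge3$, be a complete non Ricci flat gradient steady Ricci soliton with
\[
\limsup_{r\to\infty}r|Rm|<\Lambda_n:=\sqrt{\frac{n-1}{2(n-2)}} .
\]
Then $|Rm|\le Ce^{f}$ on $M$. If $f$ is bounded above, then \eqref{exp} holds.
\end{thm}

\begin{remark}
On the Bryant soliton $f$ is bounded above and $r|Rm|\to\Lambda_n$. Thus $\Lambda_n$ is optimal in every dimension $n\ge3$, which settles the question in \cite[Remark 2]{Chan}.
\end{remark}

One might hope to have both improvements at once, that is, to deduce \eqref{exp} from $\limsup r|Rm|<\Lambda_n$ alone. This is true for $n=3$, where $\Ric\ge0$ by \cite{Chen} and so $S\to0$ forces $f$ to be bounded above (see \cite[Remark 3]{Chan}). In higher dimensions it fails for every positive constant.

\begin{thm}\label{example}
For every $n\ge4$ and $a>0$ there is a complete non Ricci flat gradient steady Ricci soliton $(M^n,g,f)$ with $f$ unbounded above, such that
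\[
\limsup_{r\to\infty}r|Rm|=\lim_{\ell\to\infty}\ell\max_{\{r=\ell\}}S=a,\qquad\liminf_{r\to\infty}rS=0 .
\]
\end{thm}

So in \eqref{small} we can replace neither $0$ by a small positive number nor the maximum by the minimum. The metrics in Theorem \ref{example} are not new. They are the Taub-NUT type solitons of Apostolov-Cifarelli \cite{AC}, multiplied by flat tori, and we only compute their decay.

Earlier gap theorems assume that $f$ is bounded above, or a curvature condition which implies it. Deng-Zhu \cite{DZ} treated nonnegative sectional curvature. Chan-Zhu \cite[Proposition 3.1]{CZ} proved exponential decay when $f$ is proper, \eqref{lin} holds, $|\Ric|\le CS$ and $\liminf rS=0$. Hsiao \cite{Hsiao} studied integrable decay of $\Ric$, again for proper $f$. The conjecture of \cite{MSW} that decaying curvature must decay linearly or exponentially has been disproved by Han-Hebbar-\v Se\v sum \cite{HHS}. We do not know whether \eqref{lin} can be weakened in Theorem \ref{main}.

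The main work in Theorem \ref{main} is to show that $f$ is bounded above. The level sets of $f$ move approximately by the Ricci flow, with $f$ as time. In our situation they converge to a flat manifold as $f\to-\infty$. If $f$ is unbounded above, this manifold has $k\ge1$ noncompact directions, and for large $f$ the curvature is concentrated in a region of width $\sqrt f$. Since $S>0$, it cannot decay much faster than the heat kernel of $\R^k$. For $k=1$ this rate is too slow, and for $k\ge3$ it is incompatible with the second Bianchi identity. For $k=2$ it produces nontrivial holonomy at infinity, which \eqref{small} rules out.

Section 2 collects known facts. In Section 3 we estimate the curvature where $f$ is negative, and Theorem \ref{sharp} follows in Section 4. Section 5 controls the curvature along the level sets. Theorems \ref{main} and \ref{example} are proved in Sections 6 and 7.

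\section{Preliminaries and notations}

Throughout, $(M^n,g,f)$ is a connected complete non Ricci flat gradient steady Ricci soliton satisfying \eqref{norm}. Then $M$ is noncompact and $S>0$ \cite{Chen}. In particular $|\Ric|$ and $|Rm|$ are positive and smooth, where $|Rm|^2=\sum R_{ijkl}^2$. We assume $f(p_0)=0$, so that $|f|\le r$, and put $v=-f$ and $\D=\Delta-\na_{\na f}$. If $\phi_s$ is the flow of $\na f$, then $g(s)=\phi_s^*g$ is a Ricci flow. The integral curves of $\na f$ will be called orbits. We use the following standard formulas (see \cite{Chan}):
\begin{gather}
\Delta f=-S,\qquad \D v=1,\qquad\na S=2\Ric(\na f),\qquad\D S=-2|\Ric|^2,\notag\\
\D R_{ij}=-2R_{iklj}R_{kl},\qquad\D|Rm|\ge-5|Rm|^2,\label{evol}\\
R_{ilkj}f_j=\na_iR_{kl}-\na_lR_{ki}.\label{codazzi}
\end{gather}
Differentiating \eqref{codazzi} and using the second Bianchi identity gives
\begin{equation}\label{transport}
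|\na_{\na f}Rm|\le C(n)\big(|\na^2\Ric|+|Rm||\Ric|\big).
\end{equation}
Under \eqref{lin}, Shi's estimates for $g(s)$ give (see \cite[Section 3]{CZ})
\begin{equation}\label{shi}
|\na^jRm|\le C_j(1+r)^{-1-j/2},\qquad j\ge0 .
\end{equation}
In that case we fix $T_0\ge1$ such that $S\le\frac1{25}$ outside $B_0:=B(p_0,T_0)$. Note that $B_0\subset\{|f|<T_0\}$.

\begin{lma}\label{known}
If $S\to0$ at infinity, $f$ is bounded above and $|Rm|\le Ce^f$, then $f\to-\infty$ and \eqref{exp} holds.
\end{lma}

\begin{proof}
By \cite[Lemma 2]{Chan}, $S\to0$ and $\sup f<\infty$ imply $f\to-\infty$. By \cite[Lemma 3]{Chan}, $f\to-\infty$ and $S\le Ce^f$ imply that $f+r$ is bounded. By \cite{CLY}, $f\to-\infty$ implies $S\ge ce^f$ for some $c>0$.
\end{proof}

We need two facts about loops. For a loop $\sigma$ in $M$ let $h(\sigma)=\|P_\sigma-\mathrm{Id}\|$, where $P_\sigma$ is parallel transport around $\sigma$ and the norm is the operator norm. This number does not depend on the base point. If $H$ is a free homotopy from $\sigma_0$ to $\sigma_1$, then (see \cite[Section 6.2]{BK})
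\begin{equation}\label{hol}
|h(\sigma_0)-h(\sigma_1)|\le C(n)\int_H|Rm|\,dA .
\end{equation}
The second fact is a consequence of the work of Cheeger-Fukaya-Gromov.

\begin{lma}\label{cfg}
There are constants $\delta_d,C_d>0$ with the following property. Let $X^d$ be a complete manifold with $|\sec|\le1$. If a loop through $x$ has length $l\le\delta_d$ and is null homotopic in $B(x,\delta_d)$, then it bounds a disc of area at most $C_dl^2$.
\end{lma}

\begin{proof}
By \cite[Theorem 1.3]{CFG} there are $\varrho=\varrho(d)>0$ and a metric $g'$ on $X$, $2$-bi-Lipschitz to the given one and with curvature bounded by $C(d)$, such that every $g'$-ball of radius $\varrho$ lies in an open set having a normal covering of injectivity radius larger than $\varrho$. For small $\delta_d$ the loop lifts to a closed loop in this covering. Cone it off in normal coordinates and project.
\end{proof}

\section{Estimates where $f$ is negative}

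In this section we assume \eqref{lin}. We begin with a local maximum principle.

\begin{lma}\label{local}
There is $A=A(n,\Lambda)\ge1$ with the following property. Let $L\ge1$ and $r(x)\ge T\ge36L^2$. Put $B=B(x,L\sqrt T)$ and $P=\bigcup_{0\le s\le T/2}\phi_{-s}(B)$. Then, for $u=|Rm|$ and for $u=|\Ric|$,
\[
u(x)\le A\sup_{\phi_{-T/2}(B)}u+\frac AL\sup_Pu .
\]
\end{lma}

\begin{proof}
We have $r\ge T/3$ on $P$. So the flow $T^{-1}g(Ts)$, $-\frac12\le s\le0$, has curvature at most $3\Lambda$ on $B$. By \eqref{evol}, $w=e^{-Cs}u\circ\phi_{Ts}$ is a subsolution of its heat equation there, with $C=C(n,\Lambda)$. Let $d_s$ be the distance from $x$ in this flow. Then $\{d_s\le cL\}\subset B$ for some $c=c(n,\Lambda)>0$. We may assume $cL\ge1$, since otherwise the lemma holds with $A=1/c$. By \cite[Lemma 8.3(a)]{Per} and the Laplacian comparison theorem,
\[
\zeta=(1+d_s^2)^{1/2}+C'(s+1)
\]
is a supersolution in the barrier sense on $\{d_s\le cL\}$, for some $C'=C'(n,\Lambda)$. The maximum principle gives $w\le\sup_Bw(\cdot,-\frac12)+(cL)^{-1}\zeta\sup w$ on this set. Evaluate at $(x,0)$.
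\end{proof}

Call a sequence $x_i\to\infty$ \emph{null} if $r(x_i)S(x_i)\to0$. The first step of the next proof is due to Deng-Zhu \cite{DZ}; see also \cite[Section 3]{CZ}.

\begin{lma}\label{null}
Let $x_i$ be null and $r_i=r(x_i)$. Let $x_i'=\phi_{s_i}(x_i)$, where $|s_i|\le Cr_i$ and the orbit segment from $x_i$ to $x_i'$ lies in $\{r\ge r_i/C\}$. Then $r_i|Rm|(x_i')\to0$.
\end{lma}

\begin{proof}
Pull back the flows $r_i^{-1}g(r_is)$, $-\frac12\le s\le0$, by the exponential map at $x_i$ to a ball of radius $\delta(n,\Lambda)$. By \eqref{shi} they subconverge smoothly. The limit has $S\ge0$, with equality at the centre at time $0$, so it is Ricci flat by the strong maximum principle. Hence $r_i^2|\na^2\Ric|(x_i)\to0$, and $\phi_{-s_i}(x_i)$ is null whenever $0\le s_i\le r_i/2$. Repeating the argument along chains of balls shows that $r_i|\Ric|\to0$ uniformly on $B(x_i,L\sqrt{r_i})$ for every $L$.

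Now let $0\le s_i\le r_i/10$. Apply Lemma \ref{local} to $|\Ric|$ at $\phi_{s_i}(x_i)$ with $T=r_i/5$. The set $\phi_{-T/2}(B)$ lies within distance $CL\sqrt{r_i}$ of the null sequence $\phi_{s_i-T/2}(x_i)$. So $\limsup r_i|\Ric|(\phi_{s_i}(x_i))\le C/L$ for every $L$, and $\phi_{s_i}(x_i)$ is null. After finitely many forward or backward steps, we see that the sequence $x_i'$ in the statement is null.

It remains to show that $r_i|Rm|(x_i)\to0$ for every null sequence. Follow the orbit of $x_i$ in the direction in which $|f|$ increases. After time $s$ we have $r\ge r_i-s$, and $r\ge|f|\ge s/2$ as long as the orbit avoids $B_0$. So it does avoid $B_0$, and $r\ge(r_i+s)/5$. For fixed $L$, every sequence of points on the segments $0\le s\le Lr_i$ is null. By \eqref{transport}, $|\na_{\na f}Rm|=o(r_i^{-2})$ uniformly on these segments. Integrating gives $r_i|Rm|(x_i)\le5\Lambda/L+o(1)$, and $L$ is arbitrary.
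\end{proof}

The next lemma uses barriers in the manner of \cite{Der,MSW,Chan}. The region $\{v\ge v_0\}$ need not have compact boundary.

\begin{lma}\label{barrier}
Let $u=|Rm|$ or $u=|\Ric|$. Suppose that $\D u\ge-\theta u/v$ wherever $v$ is large, for some $\theta\in(0,1)$. Then $|Rm|\le Ce^f$ on $M$.
\end{lma}

\begin{proof}
Fix $\beta\in(\theta,1)$ and let $\Phi=e^{-v/2}+\delta v^{-\beta}$, $\delta>0$. Since
\[
\D e^{-v/2}\le-\tfrac14e^{-v/2},\qquad\D v^{-\beta}\le-\beta v^{-\beta-1}+2v^{-\beta-2},
\]
we have $\D\Phi<-\theta\Phi/v$ on $\{v\ge v_0\}$, with $v_0$ independent of $\delta$. So $u/\Phi$ has no interior maximum there. Moreover $u/\Phi\le C\delta^{-1}r^{\beta-1}\to0$ at infinity. Hence $u\le C\Phi$ with $C$ independent of $\delta$, and $u\le Ce^{-v/2}$.

In particular $vS\to0$ as $v\to\infty$. We claim that $v|Rm|\to0$ as $v\to\infty$. Along a sequence with $r/v\to\infty$ this follows from \eqref{lin}, and along one with $r/v$ bounded it follows from Lemma \ref{null}. By \eqref{evol}, the previous paragraph now applies to $|Rm|$, and $|Rm|\le Ce^{-v/2}$.

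Finally let $\Phi=e^{-v}-e^{-5v/4}+\delta v^{-1/2}$. We have $\D e^{-v}=-Se^{-v}$, and $\D e^{-5v/4}\ge\frac14e^{-5v/4}$ where $S\le\frac1{25}$. So for large $v$, independently of $\delta$,
\[
\D\Phi\le-\tfrac14e^{-5v/4}-\tfrac\delta4v^{-3/2}<-5|Rm|\Phi .
\]
The same argument gives $|Rm|\le Ce^{-v}$ for large $v$. Elsewhere this holds because $|Rm|$ is bounded.
\end{proof}

\begin{prop}\label{past}
Assume \eqref{lin} and \eqref{small}. Then there are $T_i\to\infty$ with
\begin{equation}\label{Ti}
T_i\sup_{\{|f|=T_i\}}|Rm|\to0,
\end{equation}
and $|Rm|\le Ce^f$ on $M$.
\end{prop}

\begin{proof}
Let $\ell_i\to\infty$ realize \eqref{small}. Fix $\delta\in(0,1)$ and suppose $|f(x_i)|=\delta\ell_i$. If $r(x_i)\ge\ell_i$, then $|f||Rm|\le\delta\Lambda$ at $x_i$. Otherwise follow the orbit of $x_i$ in the direction in which $|f|$ increases. It stays in $\{r\ge\delta\ell_i\}$ and meets $\{r=\ell_i\}$ within time $2\ell_i$, so $\ell_i|Rm|(x_i)\to0$ by Lemma \ref{null}. Letting $\delta\to0$ slowly gives \eqref{Ti}.

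Choose $v_0$ with $|Rm|<\frac1{50}$ on $\{v\ge v_0\}$, and let $i$ be large. For $v_0\le b\le T_i-5$ consider
\[
\Phi_b=\frac1{10(v-b)}\quad\text{on }\{b<v\le T_i\}.
\]
Where $v-b\le5$ we have $\Phi_b>|Rm|$. Since $\Phi_b\ge1/(10T_i)$, the same is true on $\{v=T_i\}$ and outside a compact set independent of $b$. Where $v-b\ge5$,
\[
\D\Phi_b+5\Phi_b^2\le-\frac1{20(v-b)^2}\Big(1-\frac4{v-b}\Big)<0 .
\]
Decrease $b$ from $T_i-5$ to $v_0$. By \eqref{evol} there is no first point of contact between $\Phi_b$ and $|Rm|$. Letting $i\to\infty$, we get $|Rm|\le\frac1{10(v-v_0)}$ on $\{v>v_0\}$. So Lemma \ref{barrier} applies with $u=|Rm|$ and $\theta=\frac34$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

The gain over Theorem \ref{chan} comes from using the equation for $\Ric$ in place of the one for $Rm$.

\begin{proof}[Proof of Theorem \ref{sharp}]
The hypothesis implies \eqref{lin}. At a point outside $B_0$, choose an orthonormal basis $e_1,\dots,e_{n-1}$ of $\na f^\perp$ which diagonalizes the restriction of $\Ric$. Let $\lambda_a$ be the eigenvalues and $K_{ab}$ the sectional curvatures of the coordinate planes. By \eqref{codazzi} and \eqref{shi}, every component of $Rm$ involving $\na f/|\na f|$ is $O(r^{-3/2})$. Thus
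\[
|R_{iklj}R_{ij}R_{kl}|\le\Big|\sum_{a\ne b}K_{ab}\lambda_a\lambda_b\Big|+Cr^{-3/2}|\Ric|^2 .
\]
We have $\sum_{a\ne b}K_{ab}^2\le\frac12|Rm|^2$ and
\[
\sum_{a\ne b}\lambda_a^2\lambda_b^2=\Big(\sum\lambda_a^2\Big)^2-\sum\lambda_a^4\le\frac{n-2}{n-1}|\Ric|^4 .
\]
By the Cauchy-Schwarz inequality, $|\sum K_{ab}\lambda_a\lambda_b|\le(2\Lambda_n)^{-1}|Rm||\Ric|^2$. Now \eqref{evol} and Kato's inequality give
\[
\D|\Ric|\ge-\big(\Lambda_n^{-1}|Rm|+Cr^{-3/2}\big)|\Ric| .
\]
Since $r\ge v$, the right side is at least $-\theta|\Ric|/v$ for some $\theta<1$ when $v$ is large. Lemma \ref{barrier} gives $|Rm|\le Ce^f$, and Lemma \ref{known} gives the last assertion.
\end{proof}

\section{Estimates along the level sets}

In this section we assume \eqref{lin} and $|Rm|\le Ce^f$. Interpolation with \eqref{shi} gives $|\na^jRm|\le C_je^{f/2}$.

Outside $B_0$ we identify level sets of $f$ along orbits and use $t=f$ as a coordinate. Then $g=g_t+|\na f|^{-2}dt^2$, and
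\begin{equation}\label{level}
\partial_tg_t=-2|\na f|^{-2}\Ric,\qquad\partial_t\big(|\na f|\,dA_t\big)=-S|\na f|^{-1}dA_t\le0 .
\end{equation}
Let $N=\{f=-T_0\}$. As $t\to-\infty$, the metrics $g_t$ on $N$ converge uniformly and smoothly to a complete metric $g_N$. It is flat by the Gauss equation.

An orbit through a point of $N$ with $r>5T_0$ avoids $B_0$, because its part in $\{|f|\le T_0\}$ has length at most $4T_0$. Hence every component of $N$ meets $\{r\le5T_0\}$. Otherwise its orbits would fill an open and closed subset of $M$ missing $p_0$. So $N$ has finitely many components. By the structure theorem for complete flat manifolds \cite[Chapter 3]{Wolf}, each has the form
\[
(\R^\kappa_y\times\R_z^{n-1-\kappa})/\Gamma ,
\]
where $\Gamma$ acts orthogonally on the first factor and cocompactly on the second. Thus $|y|$ is a proper function on $N$. The dilations $\mu_\lambda(y,z)=(\lambda y,z)$ descend to $N$, and are $\lambda$-Lipschitz for $\lambda\ge1$.

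Fix $a_0\ge1$ so that $r>5T_0$ on $N^*=\{|y|\ge a_0\}$. The orbits through $N^*$ fill a closed set $U\cong N^*\times\R$. Define
\[
\rho=|y|\ \text{ on }U,\qquad\rho=a_0\ \text{ on }M\setminus U .
\]
The function $\rho$ is locally Lipschitz and constant along orbits. It is proper on each slab $\{|f|\le T\}$, because a distant point of the slab is joined to $N$ by an orbit segment of bounded length.

\begin{prop}\label{tail}
For every $m\ge0$ there is a constant $C_m$ such that
\begin{equation}\label{taileq}
|Rm|\le C_mf^{-1}\big(1+\rho^2/f\big)^{-m}\quad\text{on }\{f\ge1\}.
\end{equation}
Moreover, along each orbit in $U$ and for $t\ge1$,
\begin{equation}\label{distort}
\int_{-\infty}^t|Rm|\,df\le Ct/\rho^2 .
\end{equation}
In particular, $g$ is uniformly equivalent to $g_N+dt^2$ on $U\cap\{\rho^2\ge\delta f\}$ for each $\delta>0$.
\end{prop}

\begin{proof}
Let $A$ be as in Lemma \ref{local} and put $L=10A$. We may assume that $m\ge2$ is so large that $4Ae^{-(m-1)/4}<\frac12$. Put $T_1=36m^2L^2$ and
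\[
\tau(t)=t\ \text{ for }t\ge T_1,\qquad\tau(t)=T_1e^{t/T_1-1}\ \text{ for }t\le T_1 .
\]
The function $\log\tau$ is concave, with derivative $1/\max(t,T_1)$. For $a\ge a_0$ let $\rho_a=\min(\rho,a)$ and
\[
\Theta_a=\sup_M|Rm|\,\tau(f)^{1-m}\rho_a^{2m}.
\]
This is finite since $|Rm|\le C\min(1,e^f)$. We claim that $\Theta_a$ is bounded as $a\to\infty$.

Suppose not. Choose $x_a$ at which at least half of the supremum is attained. Write $b=\rho_a(x_a)$ and $T=\max(f(x_a),T_1)$. By \eqref{lin} and $|Rm|\le C\min(1,e^f)$,
\[
\Theta_a\le C(b^2/T)^m .
\]
Hence $b/\sqrt T\to\infty$, and $r(x_a)\ge T$ for large $a$. On $\{\rho_a\ge b/2\}$ we get $|Rm|\le CT^{-m}\tau(f)^{m-1}$. So $\int_{-\infty}^{2T}|Rm|\,df\le C$ along orbits in this set, with $C$ independent of $a$. By \eqref{level}, $|\na\rho|\le C$ on $\{\rho_a\ge b/2,\ f\le2T\}$.

Consider the sets $B$ and $P$ of Lemma \ref{local} at $x_a$. Since $\sqrt T=o(b)$, we have $\rho_a/b\to1$ uniformly on $B$, and hence on $P$. Also $f-f(x_a)\le L\sqrt T$ on $P$, and $f-f(x_a)\le L\sqrt T-T/4$ on $\phi_{-T/2}(B)$. By the concavity of $\log\tau$ and the choice of $T_1$, the ratio $|Rm|/|Rm|(x_a)$ is at most $4+o(1)$ on $P$, and at most $(4+o(1))e^{-(m-1)/4}$ on $\phi_{-T/2}(B)$. Lemma \ref{local} now gives
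\[
1\le4Ae^{-(m-1)/4}+4A/L<1 ,
\]
which is absurd.

Thus $|Rm|\le C\tau(f)^{m-1}\rho^{-2m}$ on $M$. Together with \eqref{lin} this gives \eqref{taileq}. For \eqref{distort}, use this bound where $f\le1$, and \eqref{taileq} with $m=1$ where $f\ge1$. The last assertion follows from \eqref{level}.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume \eqref{lin} and \eqref{small}. By Proposition \ref{past} the results of Section 5 apply, and by Lemma \ref{known} it suffices to show that $f$ is bounded above. \emph{Throughout this section we suppose that it is not.}

Let $W$ be a component of $\{f\ge T_0\}$. The level sets $\Sigma_t=W\cap\{f=t\}$, $t\ge T_0$, are complete and connected, and the orbits identify them with one another. By the Gauss equation their sectional curvatures are $O(t^{-1})$.

They are noncompact. Otherwise, for $\delta>0$, the function $S+\delta e^f$ would attain its minimum over $W$. Since $\D(S+\delta e^f)<0$, it would do so on $\Sigma_{T_0}$. Letting $\delta\to0$ would give $\inf_WS>0$, contrary to \eqref{lin}.

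So $W$ meets $U$. Call a component of $N^*$ an \emph{end} if its orbits enter $W$. Let $k\ge1$ be the largest value of $\kappa$ among the ends. By the second formula in \eqref{level},
\begin{equation}\label{area}
\operatorname{Area}(\Sigma_t\cap\{\rho\le a\})\le Ca^k\qquad(a\ge a_0,\ t\ge T_0).
\end{equation}
Fix an end with $\kappa=k$. For large $t$ choose $q_t\in\Sigma_t$ in this end with $\rho(q_t)=\sqrt t$. By Proposition \ref{tail}, the part $\sqrt t\le\rho\le2\sqrt t$ of this end of $\Sigma_t$ has area at least $ct^{k/2}$ and diameter at most $C\sqrt t$. The Bishop-Gromov theorem then gives, for balls in $\Sigma_t$,
\begin{equation}\label{lower}
\operatorname{Area}B(x,\delta\sqrt t)\ge c(D,\delta)\,t^{k/2}\qquad\text{if }d_{\Sigma_t}(x,q_t)\le D\sqrt t .
\end{equation}

Define
\[
\alpha(t)=t\max_{\Sigma_t}S,\qquad I(t)=\int_{\Sigma_t}S|\na f|\,dA .
\]
The function $\alpha$ is continuous. By \eqref{taileq} and \eqref{area}, $0<I(t)\le Ct^{k/2-1}$. Call a sequence $t_i\to\infty$ \emph{good} if $\alpha(t_i)\to0$. The sequence $T_i$ in \eqref{Ti} is good. For any good sequence and any $L$,
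\begin{equation}\label{good}
t_i\sup_{W\cap\{t_i/L\le f\le Lt_i\}}|Rm|\to0 .
\end{equation}
Indeed, along sequences of points with $r/t_i\to\infty$ this follows from \eqref{lin}, and along those with $r/t_i$ bounded it follows from Lemma \ref{null}.

We first show that $I$ decays slowly while $\alpha$ is small.

\begin{lma}\label{flux}
If $T\ge t_1\ge T_0$ and $\alpha\le\frac1{16}$ on $[t_1,2T]$, then
\[
t_1^{1/8}I(t_1)\le(2T)^{1/8}\sup_{[T,2T]}I .
\]
\end{lma}

\begin{proof}
Let $\zeta$ be a smooth nonincreasing function, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\eta(t)=t^{1/8}\zeta(t/T),\qquad\chi(t)=\int_{t_1}^te^{s-t}\eta(s)\,ds\ge0,
\]
so that $\chi+\chi'=\eta$. On $W\cap\{f\ge t_1\}$ let $X=\chi(f)\na S-\eta(f)S\na f$. Then
\[
\operatorname{div}X=\chi\D S-S\big(\eta'|\na f|^2-\eta S\big)\le f^{1/8}\,T^{-1}|\zeta'(f/T)|\,S|\na f|^2 ,
\]
because $\D S\le0$, and $S\le\frac1{16f}\le\frac{|\na f|^2}{8f}$ where $f\le 2T$. Both $X$ and $\operatorname{div}X$ are integrable, by \eqref{taileq}, \eqref{area}, $|\na S|\le2|\Ric|$ and the exponential decay of $\chi$. So the divergence theorem applies. The boundary term is $t_1^{1/8}I(t_1)$, and the coarea formula finishes the proof.
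\end{proof}

Next we describe the geometry along a good sequence.

\begin{lma}\label{shape}
Let $t_i$ be good, and write $q_i=q_{t_i}$.
\begin{enumerate}
\item[(i)] For each $L\ge1$, the set $Z_i(L)=\Sigma_{t_i}\cap\{\rho\le L\sqrt{t_i}\}$ has diameter $O(\sqrt{t_i})$ in $\Sigma_{t_i}$.
\item[(ii)] Suppose $k\ge2$. Identify $T_{q_i}M$ isometrically with $\R^n$ and put $F_i(x)=\exp_{q_i}(\sqrt{t_i}\,x)$. Along a subsequence, $t_i^{-1/2}\rho\circ F_i$ converges locally uniformly to the distance from an affine subspace $E$ of codimension $k$.
\end{enumerate}
\end{lma}

\begin{proof}
Fix $\delta>0$ and consider an orbit entering $W$ with $\rho\ge\delta\sqrt{t_i}$. Split $\int_{-\infty}^{2t_i}|Rm|\,df$ at $t_i/L'$, where $L'$ is large. By \eqref{distort} the first part is at most $C/(L'\delta^2)$, and by \eqref{good} the second tends to $0$. So the integral tends to $0$ uniformly, and
\begin{equation}\label{almost}
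g=(1+o(1))(g_N+dt^2)\quad\text{on }W\cap\{\rho\ge\delta\sqrt{t_i},\ t_i/2\le f\le2t_i\}
\end{equation}
in the sense of quadratic forms.

(i) Fix $D$, and let $x\in Z_i(L)$ lie within distance $D\sqrt{t_i}$ of $q_i$. By \eqref{area} and \eqref{lower}, the ball of radius $\sqrt{t_i}$ about $x$ contains a point with $\rho\ge\delta\sqrt{t_i}$, where $\delta=\delta(D)\in(0,1)$. Moving along the radial lines $\lambda\mapsto\mu_\lambda(\cdot)$ and using \eqref{almost}, we find that for large $i$ the point $x$ lies within $(L+2)\sqrt{t_i}$ of $\Sigma_{t_i}\cap\{\rho=\sqrt{t_i}\}$. The latter set has one component for each end, of diameter at most $C\sqrt{t_i}$.

Hence the values in $[0,D]$ of the function $t_i^{-1/2}d(q_i,\cdot)$ on $Z_i(L)$ are covered by intervals whose total length is bounded independently of $D$. The set $Z_i(L)$ is connected, since $\Sigma_{t_i}$ retracts onto it along radial lines. So the values of this function form an interval containing $0$. If $D$ exceeds the total length above, they stay below $D$.

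(ii) By \eqref{good} and \eqref{shi}, $t_i^{-1}F_i^*g$ converges smoothly on compact sets to the Euclidean metric. By \eqref{almost}, for each $\delta>0$ the function $\max(t_i^{-1/2}\rho\circ F_i,\delta)$ is $(1+o(1))$-Lipschitz on any fixed ball. So $t_i^{-1/2}\rho\circ F_i$ subconverges to a $1$-Lipschitz function $\rho_\infty$ with $\rho_\infty(0)=1$.

Near a point where $\rho_\infty>0$, lift $F_i$ to the coordinates $(y,z,t)$, divide by $\sqrt{t_i}$ and translate in $(z,t)$. By \eqref{almost}, the resulting maps are $(1+o(1))$-bi-Lipschitz on a small ball. So they subconverge to a Euclidean isometry. Thus, locally on $\{\rho_\infty>0\}$, the function $\rho_\infty$ is the distance from an affine subspace, and $\rho_\infty^2$ is a polynomial. It follows that $\rho_\infty=d(\cdot,E)$ on the component $\Omega$ of $\{\rho_\infty>0\}$ containing $0$, for a single $E$ of codimension $k$. By continuity $\partial\Omega\subset E$. As $k\ge2$, the set $\R^n\setminus E$ is connected and dense, so $\rho_\infty=d(\cdot,E)$ everywhere.
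\end{proof}

\begin{lma}\label{knot1}
We have $k\ge2$.
\end{lma}

\begin{proof}
Suppose $k=1$, so that $I(t)\le Ct^{-1/2}$. If $\alpha\to0$, then Lemma \ref{flux} with $t_1$ fixed and $T\to\infty$ gives a contradiction. So $\limsup\alpha>0$.

By Lemma \ref{shape}(i) there are $\ve_0>0$ and $D$ such that $\Sigma_t\cap\{\rho\le\sqrt t\}$ has diameter at most $D\sqrt t$ whenever $t\ge1/\ve_0$ and $\alpha(t)\le\ve_0$. Otherwise we could produce a good sequence violating that lemma. Fix $0<\ve<\min(\ve_0,\frac1{16},\limsup\alpha)$, and let $a_i$ be the last time before $T_i$ with $\alpha(a_i)=\ve$. Then $a_i\to\infty$, and $T_i/a_i\to\infty$ by \eqref{good}.

Choose $x_i\in\Sigma_{a_i}$ with $a_iS(x_i)=\ve$. By \eqref{taileq}, $\rho(x_i)\le C\sqrt{a_i}$, so $x_i$ lies within $C\sqrt{a_i}$ of $q_{a_i}$. By \eqref{shi}, $S\ge\ve/(2a_i)$ on a ball of radius $c\sqrt{a_i}$ about $x_i$. Then \eqref{lower} gives $I(a_i)\ge ca_i^{-1/2}$. Lemma \ref{flux} with $t_1=a_i$ and $T=T_i/2$ yields $ca_i^{-3/8}\le CT_i^{-3/8}$, contradicting $T_i/a_i\to\infty$.
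\end{proof}

Put $\gamma=\frac k2+\frac14>1$, and fix $m\ge n+2$ with $A\,2^{\gamma-m}<\frac14$. We now extract a limit which solves the linear heat equation.

\begin{lma}\label{limit}
There are a good sequence $t_i$, satisfying the conclusion of Lemma \ref{shape}(ii), and positive numbers $\ve_i\to0$ with the following properties.
\begin{enumerate}
\item[(i)] For some $L_i\to\infty$, on $W\cap\{t_i/L_i\le f\le t_i+t_i^{2/3}\}$ we have
\begin{equation}\label{weighted}
t_i|Rm|\le2\ve_i\,(f/t_i)^{-\gamma}\big(1+\rho^2/f\big)^{-m}.
\end{equation}
\item[(ii)] We have $k=2$. Choose Euclidean coordinates $(y,z)\in\R^2\times\R^{n-2}$ on the domain of $F_i$ with $E=\{y=0\}$. The curvature forms of $t_i^{-1}F_i^*g$, divided by $\ve_i$, converge smoothly on compact sets. On some plane $\{z=z_0\}$ the limit is
\[
e^{-|y|^2/4}\,dy_1\wedge dy_2\otimes Q_0,\qquad0\ne Q_0\in\mathfrak{so}(n).
\]
\end{enumerate}
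\end{lma}

\begin{proof}
\emph{Choice of scales.} Let
\[
\cM(t)=\max_{\Sigma_t}\ t^\gamma\big(1+\rho^2/t\big)^m|Rm| .
\]
By \eqref{taileq} with exponent $m+1$, the maximum is attained, $\cM$ is continuous, and $\cM(t)\le Ct^{\gamma-1}$. By the same estimate and \eqref{good}, a sequence tending to infinity is good if and only if $t^{1-\gamma}\cM(t)\to0$ along it. If $\cM$ were bounded, we would have $\alpha\to0$ and, by \eqref{area}, $I(t)\le Ct^{-1/4}$. This contradicts Lemma \ref{flux}, so $\cM$ is unbounded.

By \eqref{good} there are $L_i\to\infty$ such that $t^{1-\gamma}\cM(t)\to0$ uniformly on $[T_i,L_iT_i]$. Let $t_i'$ be the first time after $T_i$ at which
\[
\cM=1+\max_{[T_i,L_iT_i]}\cM .
\]
Then $t_i'>L_iT_i$, and $t_i'$ is good because $\gamma>1$. Let $t_i$ maximize $\cM(t)\exp(-t/(t_i')^{3/4})$ over $[t_i',\infty)$. Since $\cM(t_i')\ge1$ and $\cM(t)\le Ct^{\gamma-1}$, we have $t_i\le2t_i'$ for large $i$. So $t_i$ is good, and $\cM\le2\cM(t_i)$ on $[T_i,t_i+t_i^{2/3}]$. This proves (i), with $\ve_i=t_i^{1-\gamma}\cM(t_i)$.

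\emph{A nonzero limit.} Let $x_i\in\Sigma_{t_i}$ attain $\cM(t_i)$. Suppose that $\rho(x_i)/\sqrt{t_i}\to\infty$ along a subsequence. Apply Lemma \ref{local} at $x_i$ with $T=t_i$ and $L=10A$. By \eqref{almost}, $\rho/\rho(x_i)\to1$ on $P$, so \eqref{weighted} gives
\[
|Rm|\le(2+o(1))(f/t_i)^{m-\gamma}|Rm|(x_i)\quad\text{on }P .
\]
As $f/t_i\to\frac12$ on $\phi_{-T/2}(B)$, we get $1\le2A\,2^{\gamma-m}+2A/L<1$. Hence $\rho(x_i)=O(\sqrt{t_i})$. It follows that $t_i|Rm|(x_i)\ge c\ve_i$ and, by Lemma \ref{shape}(i), that $d(x_i,q_i)=O(\sqrt{t_i})$.

Pass to a subsequence as in Lemma \ref{shape}(ii), and use coordinates $(y,z)\in\R^k\times\R^{n-k}$ with $E=\{y=0\}$. By \eqref{good} and \eqref{shi}, the Ricci flows
\[
g_i(s)=t_i^{-1}F_i^*g\big(t_i(s-1)\big),\qquad0<s\le1,
\]
converge smoothly on compact subsets of $\R^n\times(0,1]$ to the static Euclidean flow. Along the maps $\phi_{t_i(s-1)}\circ F_i$ we have $f/t_i\to s$. Since $\rho$ is constant on orbits, we also have $\rho/\sqrt{t_i}\to|y|$.

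By \eqref{weighted} the tensors $\ve_i^{-1}Rm(g_i)$ are locally bounded. They solve linear parabolic systems whose coefficients converge smoothly to those of the heat equation. By interior estimates they subconverge smoothly to a solution $\mathcal R$ of the heat equation on $\R^n\times(0,1]$, with
\begin{equation}\label{limitbound}
|\mathcal R|\le2s^{-\gamma}\big(1+|y|^2/s\big)^{-m}.
\end{equation}
The properties of $x_i$ show that $\mathcal R(\cdot,1)\not\equiv0$. By the second Bianchi identity, $\mathcal R(\cdot,1)$ is a closed $\mathfrak{so}(n)$-valued $2$-form.

\emph{The form of the limit.} Let $G$ denote the Euclidean heat kernel in any dimension. For $s\le\frac12$, uniqueness of bounded solutions gives
\[
\mathcal R(y,z,1)=\iint G(y-y',1-s)\,G(z-z',1-s)\,\mathcal R(y',z',s)\,dy'dz' .
\]
We have $|G(y-y',1-s)-G(y,1)|\le C(|y'|+s)$. So by \eqref{limitbound}, replacing the first factor by $G(y,1)$ changes the integral by at most $Cs^{(k+1)/2-\gamma}=Cs^{1/4}$. Letting $s\to0$, we obtain
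\[
\mathcal R(y,z,1)=e^{-|y|^2/4}Q(z)
\]
for some smooth $Q$. Since this form is closed, $dQ=\frac12\sum_ay_a\,dy_a\wedge Q$ for all $y$. Hence $dy_a\wedge Q=0$ for $a=1,\dots,k$. Choose $z_0$ with $Q(z_0)\ne0$. A nonzero $2$-form is divisible by at most two independent $1$-forms. So $k=2$ and $Q(z_0)=dy_1\wedge dy_2\otimes Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We derive a contradiction from Lemma \ref{limit} by estimating the holonomy of one family of loops in two ways.

\emph{Step 1: nontrivial holonomy at infinity.} For $L\ge2$ let $\mathbb D_L=\{|y|\le L,\ z=z_0\}$. In the radial gauge on $\mathbb D_L$, the connection form of $F_i^*g$ is $O(\ve_i)$. By Stokes' theorem, parallel transport around the boundary differs from the identity by the integral of the curvature form, up to sign and an error $O(\ve_i^2)$. So Lemma \ref{limit}(ii) gives
\[
\lim_{i\to\infty}\ve_i^{-1}h\big(F_i(\partial\mathbb D_L)\big)=\|Q_0\|\int_{|y|\le L}e^{-|y|^2/4}dy\ge2c_0 ,
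\]
with $c_0>0$ independent of $L$.

For large $i$, the loop $F_i(\partial\mathbb D_L)$ has length at most $7L\sqrt{t_i}$. On it $\rho=(L+o(1))\sqrt{t_i}$ and $|f-t_i|\le t_i^{2/3}$. It lies in $U=N^*\times\R$, so we may write it as $(\sigma,\vartheta)$. For $\lambda\ge1$ let $\sigma_\lambda=(\mu_\lambda\sigma,\vartheta)$. By Proposition \ref{tail}, the area swept out between $\lambda$ and $\lambda+d\lambda$ is at most $CL^2t_i\lambda\,d\lambda$. By \eqref{weighted}, $|Rm|\le C\ve_it_i^{-1}(\lambda L)^{-2m}$ on $\sigma_\lambda$. Here $C$ is independent of $L$ and $i$. So \eqref{hol} gives
\[
h(\sigma_\lambda)\ge\ve_i\big(c_0-CL^{2-2m}\big).
\]
Fix $L$ large, and then fix $i$ large. We obtain $c_1>0$ with
\[
h(\sigma_\lambda)\ge c_1\quad\text{for all }\lambda\ge1 .
\]
From now on, constants may depend on this fixed loop.

\emph{Step 2: passing to a later level.} Let $j$ be large, and consider the loops $\omega_\lambda=(\mu_\lambda\sigma,t_j)$ in $\Sigma_{t_j}$. For $\lambda\ge\sqrt{t_j}$, the homotopy from $\sigma_\lambda$ to $\omega_\lambda$ along orbits has area at most $C_j\lambda$, and $|Rm|\le C_j\lambda^{-2m}$ on it by \eqref{taileq}. Hence $\liminf_{\lambda\to\infty}h(\omega_\lambda)\ge c_1$. Put $\omega=\omega_{\sqrt{t_j}}$. Applying \eqref{hol} and \eqref{weighted} to the loops $\omega_\lambda$, $\lambda\ge\sqrt{t_j}$, we get
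\begin{equation}\label{final}
h(\omega)\ge c_1-C\ve_j\int_{\sqrt{t_j}}^\infty t_j^{-1}\big(\lambda^2/t_j\big)^{-m}\lambda\,d\lambda\ge c_1-C\ve_j .
\end{equation}

\emph{Step 3: a small filling.} The loop $\omega$ has length at most $C\sqrt{t_j}$. It is null homotopic in $Z_j(L')$ for some $L'$ independent of $j$. To see this, push the fixed disc $F_i(\mathbb D_L)\subset W$ along orbits into $\Sigma_{t_j}$, which does not change $\rho$, and attach the loops $\omega_\lambda$, $1\le\lambda\le\sqrt{t_j}$.

By Lemma \ref{shape}(i), $Z_j(L')$ has diameter $O(\sqrt{t_j})$. By \eqref{weighted} and the Gauss equation, the sectional curvatures of $\Sigma_{t_j}$ are $o(t_j^{-1})$. So after scaling, Lemma \ref{cfg} applies for large $j$, and $\omega$ bounds a disc in $\Sigma_{t_j}$ of area at most $Ct_j$. Since $|Rm|\le2\ve_j/t_j$ on $\Sigma_{t_j}$, \eqref{hol} gives $h(\omega)\le C\ve_j$. This contradicts \eqref{final} as $j\to\infty$.

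Therefore $f$ is bounded above. Proposition \ref{past} and Lemma \ref{known} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{example}}

\begin{proof}
It suffices to treat $n=4$, since we can take products with flat tori. We write the Taub-NUT type solitons of \cite{AC} on $\mathbb C^2$ in the scaling \eqref{norm}. For $\xi\ge a$ and $\eta\ge0$, put $w=\xi+\eta$, $\Psi=\xi-ae^{a-\xi}$ and $f=\eta-\xi$, and let
\[
g=w\Big(\frac{d\xi^2}{\Psi}+\frac{d\eta^2}{\eta}\Big)+\frac{\Psi\,(d\theta-\eta\,d\varphi)^2+\eta\,(d\theta+\xi\,d\varphi)^2}{w}.
\]
This is a toric K\"ahler metric with K\"ahler form $d(\xi-\eta)\wedge d\theta-d(\xi\eta)\wedge d\varphi$. Its moment image is a quadrant with edges $\{\xi=a\}$ and $\{\eta=0\}$. Choose the periods so that $2\partial_\varphi$ and $\frac2{1+a}(a\partial_\theta-\partial_\varphi)$ form a basis of $2\pi$-periodic circle actions. Then the boundary conditions of \cite[Proposition 1]{ACGT} hold, and $g$ extends smoothly to $\R^4$.

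Let us check the soliton equation. Define $u_1,u_2$ by
\[
du_1=\frac{\xi\,d\xi}\Psi-d\eta,\qquad du_2=\frac{d\xi}\Psi+\frac{d\eta}\eta .
\]
Then $u_1+\sqrt{-1}\,\theta$ and $u_2-\sqrt{-1}\,\varphi$ are holomorphic coordinates, in which the Hermitian metric has determinant a constant multiple of $\Psi\eta$. Since $\Psi'+\Psi=1+\xi$, the function $\log(\Psi\eta)-f$ equals $u_1+u_2$ up to a constant, and so is pluriharmonic. As $f$ is a Killing potential, it follows that $\Ric+\na^2f=0$.

For functions $u$ of $\xi$ and $\eta$ we have $\Delta u=w^{-1}\big((\Psi u_\xi)_\xi+(\eta u_\eta)_\eta\big)$. Hence
\[
S=-\Delta f=\frac{ae^{a-\xi}}w,\qquad|\na f|^2=|\na w|^2=\frac{\Psi+\eta}w=1-S .
\]
The function $w$ is proper, $|\na w|\le1$, and $|\na w|\to1$ at infinity. So $g$ is complete and $w/r\to1$. On the connected unbounded set $\{\xi=a\}$ we have $f\to+\infty$ and $wS=a$. Everywhere $wS\le a$, and $wS\to0$ as $\xi\to\infty$. This proves the assertions about $f$ and $S$.

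Finally, $|Rm|\le cS$ by \cite[Theorem 3]{Chan}, so \eqref{lin} and \eqref{shi} hold. By \eqref{codazzi} and the K\"ahler symmetries, every component of $Rm$ involving $\na f$ or $J\na f$ is $O(r^{-3/2})$. The only remaining component is the sectional curvature of the complex line orthogonal to $\na f$. Therefore $|Rm|=S+O(r^{-3/2})$, and $\limsup r|Rm|=a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon and C. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry, II: global classification}, J. Differential Geom. 68 (2004), 277--345.

\bibitem{AC} V. Apostolov and C. Cifarelli, \emph{Hamiltonian 2-forms and new explicit Calabi--Yau metrics and gradient steady K\"ahler--Ricci solitons on $\mathbb C^n$}, arXiv:2305.15626.

\bibitem{BK} P. Buser and H. Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque 81 (1981).

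\bibitem{Chan} P.-Y. Chan, \emph{Curvature estimates for steady Ricci solitons}, Trans. Amer. Math. Soc. 372 (2019), 8985--9008; arXiv:1908.10456.

\bibitem{CZ} P.-Y. Chan and B. Zhu, \emph{On a dichotomy of the curvature decay of steady Ricci solitons}, Adv. Math. 404 (2022); arXiv:2108.05477.

\bibitem{CFG} J. Cheeger, K. Fukaya and M. Gromov, \emph{Nilpotent structures and invariant metrics on collapsed manifolds}, J. Amer. Math. Soc. 5 (1992), 327--372.

\bibitem{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009), 363--382.

\bibitem{CLY} B. Chow, P. Lu and B. Yang, \emph{Lower bounds for the scalar curvatures of noncompact gradient Ricci solitons}, C. R. Math. Acad. Sci. Paris 349 (2011), 1265--1267.

\bibitem{DZ} Y. Deng and X. Zhu, \emph{Classification of gradient steady Ricci solitons with linear curvature decay}, Sci. China Math. 63 (2020); arXiv:1809.08502.

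\bibitem{Der} A. Deruelle, \emph{Asymptotic estimates and compactness of expanding gradient Ricci solitons}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 17 (2017), 485--530.

\bibitem{Ham} R. Hamilton, \emph{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

\bibitem{HHS} D. Han, A. G. Hebbar and N. \v Se\v sum, \emph{Geometry of symmetric 4d steady solitons}, arXiv:2611.40481.

\bibitem{Hsiao} M. Hsiao, \emph{Steady soliton with $\mathcal L^1$ decay curvature}, arXiv:2604.20224.

\bibitem{MSW} O. Munteanu, C.-J. A. Sung and J. Wang, \emph{Poisson equation on complete manifolds}, Adv. Math. 348 (2019), 81--145.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Wolf} J. A. Wolf, \emph{Spaces of constant curvature}, sixth edition, AMS Chelsea, 2011.

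\end{thebibliography}

\end{document}
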